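\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{lzero}{The $\mathbb{L}_0$ dichotomy}

\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}

\begin{abstract}
The $\LL_0$ dichotomy says that a single Borel graph accounts for every failure of an analytic graph to admit a Borel homomorphism to $K_2$. We show that $K_2$ is one of continuum-many targets with this property. Every countable connected rayless graph gives rise to such a dichotomy, and this hypothesis is optimal. For countable targets defined by finitely many forbidden homomorphic images, there is such a dichotomy exactly when the forbidden family amounts to one clique or one odd cycle. We also characterize all graphs that can take the place of $\LL_0$.
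\end{abstract}

\title{Minimal definable graphs and their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A dichotomy theorem for definable graphs traces every failure of a coloring problem back to one canonical obstruction. Such theorems have many applications in descriptive set theory (see \cite{Mil}), but they are scarce.

A \emph{graph} on $X$ is an irreflexive symmetric subset of $X^2$. We write $G\to G'$, $G\le_B G'$, and $G\le_c G'$ if there is, respectively, a homomorphism, a Borel homomorphism, or a continuous homomorphism from $G$ to $G'$. Two graphs are \emph{equivalent} if each admits a homomorphism to the other, and $G$ is \emph{$F$-free} if $F\not\to G$. Analytic graphs always live on Polish spaces, countable graphs carry the discrete topology, and $\chi_B$ denotes the Borel chromatic number. A \emph{basis} for a class of graphs is a subclass such that every graph in the class receives a Borel homomorphism from a member of the subclass. Borel graphs $L$ and $H$ form a \emph{dual pair} $(L,H)$ if every analytic graph $G$ satisfies exactly one of $G\le_B H$ and $L\le_B G$.

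Kechris, Solecki, and Todor\v{c}evi\'c \cite{KST} found the dual pair $(\G_0,K_{\aleph_0})$. Carroy, Miller, Schrittesser, and Vidny\'anszky \cite[Theorem 1.1]{CMSV} found a second one, for which Matos-Wiederhold \cite{Mat} has recently given another proof.

\begin{lzero}
There is a Borel graph $\LL_0$ such that every analytic graph $G$ satisfies exactly one of $\chi_B(G)\le2$ and $\LL_0\le_c G$.
\end{lzero}

There are relatives of these theorems for other kinds of structures \cite{Cul,Lec,RX}. For other target graphs, the known results are negative. Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} ruled out $H=K_n$ for $3\le n<\aleph_0$, and Thornton \cite{Tho} ruled out all finite non-bipartite $H$; see also \cite{BK,GH,He}. As far as we know, the two pairs above are the only non-trivial dual pairs in the literature. The paper \cite{CMSV} asks which graphs can replace $K_2$ in the $\LL_0$ dichotomy (Problem 6.3), and which can replace $\LL_0$ (Problem 6.1).

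Our main result gives a large supply of answers to the first question. A graph is \emph{rayless} if it contains no infinite injective path.

\begin{theorem}\label{t:main}
Suppose that $F$ is a countable connected rayless graph with at least one edge. Then there are a closed acyclic graph $\G_F$ and a closed graph $\HH_F$ such that, for every analytic graph $G$, exactly one of the following holds:
\begin{enumerate}
\item There is a Borel homomorphism from $G$ to $\HH_F$.
\item There is a continuous homomorphism from $\G_F$ to $G$.
\end{enumerate}
If $G$ is countable, then $(1)$ holds if and only if $G$ is $F$-free.

Conversely, suppose that $F$ is a countable graph with at least one edge, and that the countable $F$-free graphs are exactly the countable graphs admitting a homomorphism to some fixed analytic graph. Then $F$ is equivalent to a countable connected rayless graph.
\end{theorem}

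It follows that $\chi_B(\G_F)=\chi(F)$, so every Borel chromatic number from $3$ to $\aleph_0$ occurs on the left side of a dual pair. It also follows that there are continuum-many pairwise incomparable dual pairs (Corollary \ref{c:many}). The theorem is a Borel counterpart of the result of Ne\v{s}et\v{r}il and Tardif \cite{NT} that the finite structures with finite duals are those equivalent to trees.

The graph $\HH_F$ is uncountable, and it is natural to ask for countable targets. Given a set $\cF$ of finite graphs, let $\cC(\cF)$ be the class of analytic graphs with no Borel homomorphism to a countable \emph{$\cF$-free} graph, that is, one which is $F$-free for all $F\in\cF$. The $\LL_0$ dichotomy says that $\cC(\cF)$ has a one-element basis when $\cF$ consists of all odd cycles. We settle the question for every finite $\cF$.

\begin{theorem}\label{t:finite}
Suppose that $\cF$ is a non-empty finite set of finite graphs, each having an edge. Then $\cC(\cF)$ has a finite basis of closed acyclic graphs, even under continuous homomorphism. Moreover, the following are equivalent:
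\begin{enumerate}
\item The class $\cC(\cF)$ has a one-element basis.
\item There is a complete graph or an odd cycle $F$ such that the $\cF$-free graphs are exactly the $F$-free graphs.
\end{enumerate}
When they hold, $\G_F\le_c G$ for every $G\in\cC(\cF)$.
\end{theorem}

If the members of $\cF$ are connected, then there is a universal countable $\cF$-free graph \cite{CSS}, and the theorem decides whether it belongs to a dual pair. In particular, for every $n\ge3$, an analytic graph either admits a Borel homomorphism to Henson's universal $K_n$-free graph \cite{Hen} or receives a continuous homomorphism from $\G_{K_n}$, and not both. We also obtain the version for $n=\aleph_0$ (Corollary \ref{c:omega}).

The second question was answered in \cite[Theorem 1.2]{CMSV} for acyclic Borel graphs of degree at most two, in terms of the large gap property. We answer it in general. Write $N_n(A)$ for the set of points at distance at most $n$ from $A$. Let $\M$ be the graph on the pairs $(h,z)$ with $h\in\N$ and $z\in 2^{[h,\infty)}$ in which $(h,z)$ and $(h',z')$ are adjacent if $|h-h'|\le1$ and $z(n)\ne z'(n)$ for all $n\ge\max(h,h')$.

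\begin{theorem}\label{t:gaps}
Suppose that $L$ is an analytic graph on $X$. Then the following are equivalent:
\begin{enumerate}
\item There is a Borel homomorphism from $L$ to every analytic graph of Borel chromatic number at least three.
\item The space $X$ is a countable union of Borel sets $A$ such that $\chi_B(L\res N_n(A))\le2$ for all $n\in\N$.
\item There is a Borel homomorphism from $L$ to $\M$.
\end{enumerate}
Moreover, $\M$ can replace $\LL_0$ in the $\LL_0$ dichotomy.
\end{theorem}

Our proofs use several known ideas. The reflection argument in \S\ref{s:basis} goes back to the effective proof of the $\G_0$ dichotomy \cite{KST}, and the use of shrinking sets of homomorphisms from finite trees follows \cite{CMSV,Mil}. The new feature is that the notions of smallness are nested: which sets are small at a vertex of $F$ depends on the sets chosen at earlier vertices. The graph $\HH_F$ is modeled on the duals of finite trees. For odd cycles, one can also derive a dichotomy from that of $\G_0$ by means of the adjunction between subdivisions and walk powers (see \cite{FT}). The proof of Theorem \ref{t:gaps} adapts the parity argument of \cite[\S4]{CMSV}.

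In \S\ref{s:prelim} we introduce a game and the graphs $\G_F$. In \S\ref{s:basis} we prove the underlying dichotomy. Theorems \ref{t:main}, \ref{t:finite}, and \ref{t:gaps} are proved in \S\ref{s:rayless}, \S\ref{s:finite}, and \S\ref{s:gaps}, and \S\ref{s:problems} lists what remains open.

\section{Preliminaries and basic facts}\label{s:prelim}

Our references are \cite{Kec} for classical and \cite{Mos} for effective descriptive set theory. We write $x\sim y$ for adjacency, and $N(x)$ or $N(A)$ for the set of neighbors of a point or a set. If the graph is analytic and $B$ is Borel, then $\{x: N(x)\subseteq B\}$ is co-analytic. We will apply the following form of \emph{number uniformization} \cite[Theorem 35.1]{Kec} to such sets: if a Borel set $Y$ is covered by co-analytic sets $C_n$, then there is a Borel map $g\colon Y\to\N$ with $x\in C_{g(x)}$ for all $x\in Y$.

\smallskip
\emph{Patterns.} A \emph{pattern} is a countable graph $F$ without isolated vertices, together with a partial order $\prec$ on its vertices such that:
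\begin{itemize}
\item there is a least vertex, called the \emph{root};
\item the predecessors of each vertex form a finite linearly ordered set;
\item adjacent vertices are comparable.
\end{itemize}
Immediate successors are called \emph{children}. We write $\partial t$ for the set of neighbors $s$ of $t$ with $s\prec t$. Any linear order of type at most $\omega$ makes $F$ into a pattern.

\smallskip
\emph{The game.} Fix a pattern $F$, a graph $G$ on $X$, and a family $\cB$ of subsets of $X$. A \emph{state} is a pair $\sigma=(t,(B_s)_{s\prec t})$, where $t$ is a vertex of $F$ and the \emph{entries} $B_s$ are subsets of $X$. Set
\[Y(\sigma)=\bigcap_{s\in\partial t}B_s,\]
where an empty intersection is $X$. If $t'$ is a child of $t$, then $\sigma\cat(t',B)$ denotes the state at $t'$ obtained by adding the entry $B_t=B$.

Play starts from the unique state at the root. In state $\sigma$, player I chooses $x\in Y(\sigma)$. Player II replies with a child $t'$ of $t$ and a set $B\in\cB$ containing $N(x)$, and play continues from $\sigma\cat(t',B)$. A player who cannot move loses, and I wins all infinite plays.

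A state is \emph{winning} if II has a winning strategy from it. As in any open game, the winning states form the least set $W$ that contains $\sigma$ whenever every $x\in Y(\sigma)$ has a reply leading into $W$. A state remains winning if we shrink its entries or enlarge $\cB$.

An analytic graph \emph{omits} $F$ if the initial state is winning for some countable family $\cB$ of Borel sets.

\begin{claim}\label{c:omit}
Suppose that $F$ is a pattern.
\begin{enumerate}
\item If $G\le_B G'$ and $G'$ omits $F$, then $G$ omits $F$.
\item Every countable $F$-free graph omits $F$.
\end{enumerate}
\end{claim}

\begin{proof}
For (1), let $\varphi$ be the homomorphism. Player II answers $x$ with the preimage of her answer to $\varphi(x)$.

For (2), let $\cB$ consist of the sets $N(x)$, and suppose that the initial state is not winning. We can then recursively choose points $x_t$ so that each state $\sigma_t=(t,(N(x_s))_{s\prec t})$ is non-winning and $x_t\in Y(\sigma_t)$. The map $t\mapsto x_t$ is a homomorphism.
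\end{proof}

\emph{Definition of $\G_F$.} We first build a countable directed multigraph, whose nodes and edges are called \emph{blocks} and \emph{arrows}. A \emph{chain} is a finite sequence of consecutive arrows. There is also an empty chain $1_p$ at each block $p$. Concatenation is written as juxtaposition.

A \emph{block of type $t$} is a pair $p=(t,(U_s)_{s\prec t})$ in which each \emph{entry} $U_s$ is a chain starting at the block
\[p\res s=(s,(U_r)_{r\prec s}).\]
For each $s\in\partial t$, there is an arrow $e=e_{p,s}$ from the last block of $U_s$ to $p$, and we set $U_e=U_s$.

This definition is recursive. At stage $0$ there is only the block whose type is the root. At stage $n+1$ we add, together with their arrows, all new blocks whose entries run through blocks of stage at most $n$. There are countably many blocks, finitely many arrows enter each of them, and arrows increase the stage.

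Let $\X_F$ be the set of infinite sequences of consecutive arrows. Give it the topology generated by the sets $[U]$ of sequences that begin with the chain $U$; in particular, $[1_p]$ is the set of sequences starting at $p$. The edges of $\G_F$ are the pairs
\[z\sim U_e\,e\,z,\qquad\text{where $e$ is an arrow into a block $p$ and $z\in[1_p]$.}\]
Thus an edge joins a point starting at a block $p$ of type $t$ to a point starting at $p\res s$, for some $s\in\partial t$. The graph $\G_F$ depends on $\prec$, and we write $\G_{F,\prec}$ when this matters.

\begin{claim}\label{c:basic}
Suppose that $F$ is a pattern.
\begin{enumerate}
\item The space $\X_F$ is Polish, and each $[U]$ is non-empty and clopen.
\item Only finitely many chains end at any given block.
\item The graph $\G_F$ is closed and acyclic, and $\G_F\le_c F$.
\item The graph $\G_F$ does not omit $F$.
\end{enumerate}
\end{claim}

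\begin{proof}
For (1), it is enough to check that an arrow leaves each block $b$. Some chain $U$ ending at $b$ starts at a block $q$ whose type $s$ has a neighbor $t\succ s$. Indeed, $1_b$ works unless the type of $b$ has only earlier neighbors, in which case $U_ee$ works for any arrow $e$ into $b$. Extend $q$ to a block $p$ of type $t$ by using $U$ as the entry at $s$ and empty chains thereafter. Then $e_{p,s}$ leaves $b$.

For (2) and (3), let $T_p$ be the graph on the chains ending at $p$ with edges $V\sim U_eeV$. It consists of $1_p$ and, for each arrow from a block $b$ into $p$, a copy of $T_b$ attached to $1_p$ by one edge. By induction, $T_p$ is a finite tree. Adjacent points of $\X_F$ share a tail, so deleting a sufficiently remote common tail would turn a cycle of $\G_F$ into a cycle of some $T_p$. The edges between two sets $[1_p]$ and $[1_q]$, if there are any, form the graph of a continuous map, so $\G_F$ is closed. Sending a point to the type of its first block is a continuous homomorphism to $F$.

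For (4), let $\cB$ be a countable family of Borel sets. The sets $A_B=\{x:N(x)\subseteq B\}$, for $B\in\cB$, have the Baire property. So there is a comeager set $C$ such that $A_B$ is comeager in a neighborhood of every point of $C\cap A_B$.

In state $(t,(B_s)_{s\prec t})$, player I maintains a block $p=(t,(U_s)_{s\prec t})$ such that $A_{B_s}$ is comeager in $[U_s]$ for all $s\prec t$. For $s\in\partial t$, the map $z\mapsto U_se_{p,s}z$ is a homeomorphism of $[1_p]$ onto a clopen subset of $[U_s]$. Hence there is $z\in C\cap[1_p]$ with $U_se_{p,s}z\in A_{B_s}$ for all $s\in\partial t$. Then $z\in B_s$ for all these $s$, and I plays $z$. If II replies with $(t',B)$, then $z\in A_B$, so $A_B$ is comeager in $[U_t]$ for some initial segment $U_t$ of $z$. Player I adds $U_t$ to his block. He is never stuck, so he wins.
\end{proof}

\section{A basis under continuous homomorphism}\label{s:basis}

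The following dichotomy holds for all patterns, rayless or not.

\begin{theorem}\label{t:game}
Suppose that $F$ is a pattern and $G$ is an analytic graph on a Polish space $X$. Then exactly one of the following holds:
\begin{enumerate}
\item The graph $G$ omits $F$.
\item There is a continuous homomorphism from $\G_F$ to $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
The alternatives are exclusive by Claims \ref{c:omit}(1) and \ref{c:basic}(4). Suppose that (1) fails. Working relative to a real, we may assume that $F$ and $\prec$ are recursive, that $X$ is recursively presented, and that $G$ is the projection of a $\Pi^0_1$ set $R\subseteq X^2\times\N^\N$.

Let $\cB$ be the family of $\Delta^1_1$ subsets of $X$. Then the initial state is not winning. We consider all states with $\Sigma^1_1$ entries, and code them by integers using a good universal $\Sigma^1_1$ set. Define the \emph{kernel} of a state by
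\[K(\sigma)=\{x\in Y(\sigma):\text{no reply to $x$ leads to a winning state}\}.\]
Thus $\sigma$ is winning if and only if $K(\sigma)=\emptyset$.

\begin{lemma}\label{l:kernel}
Suppose that $\sigma$ is a state at $t$ with $\Sigma^1_1$ entries. Then $K(\sigma)$ is $\Sigma^1_1$. If $A\subseteq K(\sigma)$ is a non-empty $\Sigma^1_1$ set and $t'$ is a child of $t$, then $\sigma\cat(t',N(A))$ is not winning.
\end{lemma}

\begin{proof}
We use three standard facts.
\begin{itemize}
\item The $\Delta^1_1$ sets can be listed as $(D_i)_{i\in D}$, where $D\subseteq\N$ is $\Pi^1_1$ and, for $i\in D$, both $D_i$ and its complement are $\Pi^1_1$ uniformly in $i$. In particular, a $\Sigma^1_1$ code for $D_i$ can be computed from $i$.
\item The least fixed point of a positive $\Pi^1_1$ operator on subsets of $\N$ is $\Pi^1_1$ (Spector; see \cite[\S7C]{Mos}).
\item If a property of subsets of $X$ is $\Pi^1_1$ in the codes of $\Sigma^1_1$ sets, then every $\Sigma^1_1$ set with the property is contained in a $\Delta^1_1$ set with the property. This is the first reflection theorem \cite[Lemma 1.2]{HMS}.
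\end{itemize}
Given a set $W$ of codes of states, let $\Phi(\sigma,x,W)$ say that there are a child $t'$ and $i\in D$ such that $N(x)\subseteq D_i$ and the code of $\sigma\cat(t',D_i)$ is in $W$. This condition is $\Pi^1_1$ and positive in $W$. The codes of winning states form the least fixed point $W_0$ of
\[W\mapsto\{\sigma:\forall x\,(x\in Y(\sigma)\Rightarrow\Phi(\sigma,x,W))\}.\]
So $W_0$ is $\Pi^1_1$, and $K(\sigma)=\{x\in Y(\sigma):\neg\Phi(\sigma,x,W_0)\}$ is $\Sigma^1_1$.

If $\sigma\cat(t',N(A))$ were winning, then reflection would give a $\Delta^1_1$ set $B\supseteq N(A)$ for which $\sigma\cat(t',B)$ is winning. But $(t',B)$ is a legal reply to every $x\in A$, contradicting $\emptyset\neq A\subseteq K(\sigma)$.
\end{proof}

A \emph{configuration} on a block $p$ is a pair $(\gamma,\delta)$ of maps. The first assigns a point of $X$ to each chain ending at $p$, the second assigns a point of $\N^\N$ to each non-empty such chain, and we require that
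\[\bigl(\gamma(V),\gamma(U_eeV),\delta(eV)\bigr)\in R\]
whenever $e$ is an arrow and $eV$ is a chain ending at $p$. If $e$ is an arrow from $b$ to $p$, then the maps $V\mapsto\gamma(Ve)$ and $V\mapsto\delta(Ve)$ form a configuration $(\gamma_e,\delta_e)$ on $b$, the \emph{restriction along $e$}. Conversely, suppose we are given $x\in X$ and, for each arrow $e$ into $p$, a configuration $(\gamma_e,\delta_e)$ on its first block with $x\sim\gamma_e(U_e)$. After choosing witnesses $\delta(e)$ for these edges, we obtain a configuration on $p$ with these restrictions and with $\gamma(1_p)=x$.

By recursion on the stage, we choose a non-empty $\Sigma^1_1$ set $C_p$ of configurations on each block $p$. For a chain $U$ ending at $b$ and a block $p=(t,(U_s)_{s\prec t})$, write
\[A_U=\{\gamma(U):(\gamma,\delta)\in C_b\},\qquad\sigma_p=\bigl(t,(N(A_{U_s}))_{s\prec t}\bigr).\]
We will ensure the following:
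\begin{enumerate}
\item[(a)] $A_{1_p}\subseteq K(\sigma_p)$.
\item[(b)] If $e$ is an arrow from $b$ to $p$, then the restriction along $e$ of each member of $C_p$ is in $C_b$.
\item[(c)] If $p$ has stage $n$, then the projection of $C_p$ to each coordinate has diameter at most $2^{-n}$ in fixed complete metrics on $X$ and $\N^\N$.
\end{enumerate}
By (b), $A_{U'}\subseteq A_U$ whenever $U'$ extends $U$.

Suppose that $p=(t,(U_s)_{s\prec t})$ and that all blocks of smaller stage have been treated. We claim that $\sigma_p$ is not winning. If $t$ is the root, this is our assumption. Otherwise $t$ is a child of some $r$, and
\[\emptyset\ne A_{U_r}\subseteq A_{1_{p\res r}}\subseteq K(\sigma_{p\res r}),\]
so Lemma \ref{l:kernel} applies. Pick $x\in K(\sigma_p)$. Then $x\in N(A_{U_s})$ for all $s\in\partial t$. Hence there is a configuration on $p$ with $\gamma(1_p)\in K(\sigma_p)$ whose restrictions are as in (b). The set of all such configurations is $\Sigma^1_1$. Let $C_p$ be its intersection with a small basic open neighborhood of one of its members. This completes the recursion.

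For $z\in\X_F$, let $z\res k$ be the initial segment with $k$ arrows. It ends at a block $b_k$ of stage at least $k$. So the closures of the sets $A_{z\res k}$ shrink to a single point $\varphi(z)$, and $\varphi$ is continuous.

Consider an edge $z\sim U_eez$, and choose $(\gamma_k,\delta_k)\in C_{b_k}$ for each $k$. The triples
\[\bigl(\gamma_k(z\res k),\ \gamma_k(U_ee(z\res k)),\ \delta_k(e(z\res k))\bigr)\]
lie in $R$. By (b) and (c), they converge to $(\varphi(z),\varphi(U_eez),w)$ for some $w\in\N^\N$. Since $R$ is closed, $\varphi(z)\sim\varphi(U_eez)$.
\end{proof}

\section{Rayless graphs}\label{s:rayless}

We now show that omitting a connected rayless graph is a homomorphism problem. Let $F$ be a countable connected rayless graph with an edge. By Jung's theorem \cite[Theorem 8.2.4]{Die}, $F$ has a normal spanning tree, that is, a rooted spanning tree in whose tree order any two vertices adjacent in $F$ are comparable. This order makes $F$ into a pattern in which each vertex is adjacent to its children. As $F$ is rayless, there is no infinite $\prec$-increasing sequence.

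An \emph{address} is a pair $a=(t,(n_s)_{s\prec t})$ with $n_s\in\N$. Its \emph{successors} are the addresses $a\cat(t',n)$, defined as for states. For $s\prec t$, let $a_s$ be the initial segment of $a$ whose last entry is $n_s$; it is an address at a child of $s$. Set $\partial a=\{a_s:s\in\partial t\}$. Note that $a\in\partial a$ unless $t$ is the root.

The vertices of $\HH_F$ are the pairs $(P,Q)$ of sets of addresses such that
\[\text{every address $a$ with $\partial a\subseteq P$ has a successor in $Q$.}\]
They form a $G_\delta$ subset of a Cantor space. Declare $(P,Q)$ and $(P',Q')$ adjacent if $Q\subseteq P'$ and $Q'\subseteq P$. This relation is closed and symmetric. It is also irreflexive: if $Q\subseteq P$, then starting from the address at the root, we could pass to a successor in $Q$ forever.

\begin{lemma}\label{l:dual}
An analytic graph $G$ omits $F$ if and only if $G\le_B\HH_F$.
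\end{lemma}

\begin{proof}
We first show that $\HH_F$ omits $F$. Put $B_a=\{(P,Q):a\in P\}$. Player II maintains an address $a$ such that the current state is $(t,(B_{a_s})_{s\prec t})$. Any legal move $(P,Q)$ satisfies $\partial a\subseteq P$, so $a$ has a successor $a'=a\cat(t',n)$ in $Q$. All neighbors of $(P,Q)$ lie in $B_{a'}$, and II replies with $(t',B_{a'})$. She is never stuck and all plays are finite, so she wins. By Claim \ref{c:omit}(1), this gives one implication.

Conversely, suppose that $\{B^n:n\in\N\}$ witnesses that $G$ omits $F$. Each address $a$ determines a state $\sigma_a=(t,(B^{n_s})_{s\prec t})$. Call $a$ \emph{good} if $\sigma_a$ is winning. For each good $a$, number uniformization yields a Borel map $g_a$ that sends each $x\in Y(\sigma_a)$ to a good successor $a\cat(t',n)$ with $N(x)\subseteq B^n$. Set
\begin{align*}
P_x&=\{a\cat(t',n): a\cat(t',n)\text{ is good and }x\in B^n\},\\
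Q_x&=\{g_a(x): a\text{ is good and }x\in Y(\sigma_a)\}.
\end{align*}
Suppose that $\partial a\subseteq P_x$. Then $a$ is good, since either it is the address at the root or $a\in\partial a$. Moreover $x\in Y(\sigma_a)$, so $a$ has a successor in $Q_x$. Thus $(P_x,Q_x)$ is a vertex of $\HH_F$, and it depends on $x$ in a Borel way. Finally, $x\sim y$ implies $Q_x\subseteq P_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The dichotomy follows from Theorem \ref{t:game} and Lemma \ref{l:dual}. A countable $F$-free graph satisfies (1) by Claim \ref{c:omit}(2). If $F\to G$, then $\G_F\le_c F\le_c G$.

For the converse, let $H$ be the given analytic graph. List the vertices of $F$ as $(v_i)_{i\in\N}$, possibly with repetitions. For a graph $K$ on $\N$, let $S_K$ be the tree of finite sequences $(x_i)_{i<n}$ such that $x_i\sim x_j$ whenever $v_i\sim v_j$. It is well-founded if and only if $K$ is $F$-free, that is, if and only if $K\to H$. The last condition is analytic in $K$.

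By the boundedness theorem \cite[Theorem 31.2]{Kec}, the ranks of the well-founded trees $S_K$ are bounded below $\omega_1$. So for a sufficiently large countably infinite ordinal $\alpha$, the tree $D$ of finite strictly decreasing sequences of ordinals below $\alpha$ has no strictly monotone map into any of them.

Let $F'$ be the graph on the non-empty members of $D$ in which a sequence of length $i+1$ is adjacent to an extension of length $j+1$ exactly when $v_i\sim v_j$. Clearly $F'\to F$. Every connected set of vertices of $F'$ has a least member under extension. A ray would therefore give an infinite branch of $D$, obtained by repeatedly passing to the tail beyond the least member. So $F'$ is rayless.

Identify the vertex set of $F'$ with $\N$. The map $d\mapsto(d\res1,\dots,d\res|d|)$ is strictly monotone from $D$ to $S_{F'}$, so $F'\not\to H$. Hence some component $F''$ of $F'$ has no homomorphism to $H$, and $F\to F''\to F$.
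\end{proof}

\begin{corollary}\label{c:many}
There are continuum-many dual pairs whose first coordinates are pairwise $\le_B$-incomparable, as are their second coordinates.
\end{corollary}

\begin{proof}
By \cite{Erd}, there are finite connected triangle-free non-bipartite graphs $R_n$ whose odd girths and chromatic numbers are strictly increasing. There are no homomorphisms between distinct $R_n$. For infinite $S\subseteq\N$, let $F_S$ be the disjoint union of the $R_n$ with $n\in S$, together with an apex adjacent to all other vertices. This graph is connected and rayless, and the apex is its only vertex with a non-bipartite neighborhood. So $F_S\to F_{S'}$ implies $S\subseteq S'$.

If $\G_{F_S}\le_B\G_{F_{S'}}$, then $\G_{F_S}\le_B F_{S'}$, and so $F_S\to F_{S'}$. For any dual pairs $(L,H)$ and $(L',H')$, both $L\le_B L'$ and $H\le_B H'$ are equivalent to $L'\not\le_B H$. Now let $S$ range over an almost disjoint family of size continuum.
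\end{proof}

\section{Finitely many forbidden graphs}\label{s:finite}

A \emph{Borel partition} is a partition of $X$ into countably many Borel sets. Two of its pieces, possibly equal, are \emph{linked} if an edge joins them. Suppose that there is no way to assign pieces to the vertices of $F$ so that adjacent vertices receive linked pieces. Then no piece is linked to itself, and $G$ has a Borel homomorphism to the countable $F$-free graph of linked pieces.

\begin{lemma}\label{l:quotient}
Suppose that $F$ is a finite graph without isolated vertices, and that an analytic graph $G$ omits $(F,<)$ for every linear order $<$. Then $G$ has a Borel homomorphism to a countable $F$-free graph. The same holds for $F=K_{\aleph_0}$ with an order of type $\omega$.
\end{lemma}

\begin{proof}
Suppose that $F$ is finite. Fix a family $\{B^n:n\in\N\}$ of Borel sets that works for all orders and is closed under finite intersections. Let $S$ be a proper subset of the vertices of $F$, and let $\vec B=(B_s)_{s\in S}$ be a sequence of Borel sets. Call $\vec B$ \emph{safe} if it gives a winning state for every order having $S$ as an initial segment. Only the order of the remaining vertices matters here.

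For $v\notin S$, put $Y_v=\bigcap\{B_s:s\in S,\ s\sim v\}$. A \emph{realization} of $\vec B$ in a Borel partition assigns to each $v\notin S$ a piece $Q_v$ meeting $Y_v$, so that adjacent vertices receive linked pieces. We show by induction on the number of vertices outside $S$ that every safe $\vec B$ fails to be realized in some Borel partition. The case $S=\emptyset$ is the lemma.

If only one vertex $v$ remains, then safety means that $Y_v=\emptyset$. Otherwise, let $u\notin S$, and let $\vec B^{u,n}$ be the extension of $\vec B$ by $B_u=B^n$. Given $x\in Y_u$, intersect the winning replies to $x$ over the finitely many orders in which $u$ comes next. This gives $n$ such that $N(x)\subseteq B^n$ and $\vec B^{u,n}$ is safe. Let $g_u\colon Y_u\to\N$ be a Borel choice of such an $n$. Whenever $\vec B^{u,n}$ is safe, let $\cP_{u,n}$ be a Borel partition with no realization of it.

Let $m(x)$ be the largest of the values $g_u(x)$ that are defined, or $0$ if there are none. Partition $X$ according to the following finite data:
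\begin{itemize}
\item which sets $Y_u$ contain $x$, and the corresponding values $g_u(x)$;
\item for each $n\le m(x)$, whether $x\in B^n$;
\item for each $n\le m(x)$ and each $u$ for which $\cP_{u,n}$ is defined, the piece of $\cP_{u,n}$ containing $x$.
\end{itemize}
Suppose that $(Q_v)_{v\notin S}$ is a realization in this partition. Then $Q_v\subseteq Y_v$ and $g_v$ is constant on $Q_v$. Choose $u$ for which this constant, $n$ say, is least. Then $m\ge n$ on every $Q_v$. So $Q_v$ lies within a piece $Q'_v$ of $\cP_{u,n}$, and is contained in or disjoint from $B^n$. If $v\sim u$, then $Q_v$ meets $N(Q_u)\subseteq B^n$, so $Q_v\subseteq B^n$. Hence $(Q'_v)_{v\ne u}$ realizes $\vec B^{u,n}$ in $\cP_{u,n}$, a contradiction.

For $F=K_{\aleph_0}$, argue instead by transfinite induction on the step at which a state enters the least fixed point $W$. All remaining vertices play the same role, so there is a single set $Y$ and a single map $g$. Choose $g$ so that it leads to states that entered $W$ earlier. A realization is now an infinite sequence of pairwise linked pieces meeting $Y$. Removing a term on which $g$ is least gives a contradiction exactly as above.
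\end{proof}

Together with Theorem \ref{t:game} and Claims \ref{c:omit} and \ref{c:basic}(4), the last case gives the following.

\begin{corollary}\label{c:omega}
For every analytic graph $G$, either $G$ has a Borel homomorphism to a countable graph with no infinite clique or $\G_{K_{\aleph_0}}\le_c G$, and not both.
\end{corollary}

For a complete graph, all orders give isomorphic patterns. For an odd cycle, one order is again enough.

\begin{lemma}\label{l:cycle}
Suppose that $m\ge3$ is odd and the vertices of $C_m$ are ordered along the cycle. If an analytic graph $G$ omits this pattern, then it has a Borel homomorphism to a countable $C_m$-free graph.
\end{lemma}

\begin{proof}
Let $B^0,B^1,\dots$ list the first replies of II that lead to winning states. Choose a Borel map $g$ with $N(x)\subseteq B^{g(x)}$ for all $x$. No walk $x_1,\dots,x_{m-1}$ has both ends in $B^n$, since I could win by playing it out.

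Put $D^n_1=B^n$. By Lusin separation, recursively choose Borel sets $D^n_{i+1}\supseteq N(D^n_i)$, for $1\le i<m-1$, so that no walk of length $m-1-i$ leads from $D^n_i$ to $B^n$, for $1\le i<m$. In particular, $D^n_{m-1}\cap D^n_1=\emptyset$. Partition $X$ according to $g(x)$ and membership in the sets $D^n_i$ with $n\le g(x)$.

Suppose that $Q_0,\dots,Q_{m-1}$ are cyclically linked. We may assume that $g$ takes its least value $n$ on $Q_0$. Then $Q_1$ and $Q_{m-1}$ are contained in $D^n_1$. By induction, $Q_i\subseteq D^n_i$ for $1\le i<m$, which is impossible for $i=m-1$.
\end{proof}

We turn to the antibasis half of Theorem \ref{t:finite}. A finite graph is a \emph{core} if all its endomorphisms are automorphisms. Every finite graph is equivalent to a core. The next lemma shows that $\G_{F,<}$ remembers the first vertex of each cycle.

\begin{lemma}\label{l:rigid}
Suppose that $F$ is a finite core with an edge, $<$ and $<'$ are linear orders of its vertices, and $\G_{F,<}\le_B\G_{F,<'}$. Then there is an automorphism $\alpha$ of $F$ such that
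\begin{equation}\label{e:min}
\alpha(\min\nolimits_<Z)=\min\nolimits_{<'}\alpha(Z)\qquad\text{for every cycle $Z$ of $F$.}
\end{equation}
\end{lemma}

\begin{proof}
The graph $\G_{F,<'}$ does not omit $(F,<)$. Consider the following strategy for II in this game. When I plays $x_v$ at the vertex $v$, let $p_v$ be the first block of $x_v$. Choose $k_v$ greater than the lengths of all entries of the blocks $p_u$ with $u<v$. Put $A_v=[x_v\res k_v]$, and reply with the open set $N(A_v)$.

This strategy uses countably many sets, so it is not winning. Hence there is a play against it in which I chooses $x_v$ for every $v$. Define $A_v$ for the last vertex by the same rule. Whenever $u\sim v$, an edge joins $A_u$ and $A_v$. So the map $\alpha$ sending $v$ to the type of $p_v$ is an endomorphism of $F$, and hence an automorphism.

Let $Z$ be a cycle, let $u=\min_<Z$, and let $w\in Z$ be the vertex for which $s=\alpha(w)$ is $<'$-least. Suppose that $w\ne u$. For each $v\in Z\setminus\{w\}$, the block $p_v$ has an entry at $s$. If two such vertices are adjacent, then one of their blocks is a restriction of the other, so these entries agree. As $Z\setminus\{w\}$ is connected, they all equal a single chain $U$. Since $U$ is an entry of $p_u$ and $u<w$, the number $k_w$ exceeds the length of $U$.

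Let $y$ be either neighbor of $w$ on $Z$. An edge joins $A_w$ to $[1_{p_y}]$, and its endpoint in $A_w$ begins with $Ue_{p_y,s}$. By the choice of $k_w$, so does $x_w$. Thus $x_w$ and $U$ determine $p_y$. The two neighbors of $w$ on $Z$ therefore have the same image under $\alpha$, a contradiction.
\end{proof}

\begin{lemma}\label{l:brooks}
Suppose that $F$ is a finite core with an edge, and $<$ is a linear order such that for every linear order $<'$ some automorphism satisfies \eqref{e:min}. Then $F$ is a complete graph or an odd cycle.
\end{lemma}

\begin{proof}
First, each cycle $Z$ lies in a single orbit of the automorphism group. To see this, let $O$ be an orbit meeting $Z$, and let $<'$ begin with $O$. Then \eqref{e:min} gives $\min_<Z\in O$.

Assume that $F\ne K_2$, and let $C$ be a component of $F$. As $F$ is a core, $C$ has minimum degree at least two, is not bipartite, and has no homomorphism to another component. In particular, all automorphisms preserve $C$. An end-block of $C$, in the graph-theoretic sense, is $2$-connected and so lies in one orbit. It contains a vertex that is not a cut vertex, so it contains no cut vertex at all. Thus $C$ is $2$-connected and vertex-transitive. If its degree is two, then it is an odd cycle.

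Suppose that its degree is $d\ge3$. A connected vertex-transitive graph of degree $d$ has connectivity at least $\frac23(d+1)$ \cite[Theorem 3.4.2]{GR}, so $C$ is $3$-connected. Let $v<u$ be the first two vertices of $C$. If $C$ is not complete, then there is a vertex $w\ne v$ of $C$ such that exactly one of $u,w$ is adjacent to $v$. Let $S$ consist of the vertices of $C\setminus\{v\}$ that agree with $w$ on adjacency to $v$. Let $<'$ begin with $v$ and continue with $S$, and take $\alpha$ as in \eqref{e:min}.

Applying \eqref{e:min} to a cycle through $v$ and $\alpha^{-1}(v)$ gives $\alpha(v)=v$, so $\alpha(S)=S$. Applying it to a cycle in $C\setminus\{v\}$ through $u$ and $w$ gives $\alpha(u)\in S$. But $u\notin S$, a contradiction.

So each component is a complete graph or an odd cycle. These graphs are linearly ordered by $\to$, so there is only one component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
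We may assume that the members of $\cF$ are cores. By Claims \ref{c:omit} and \ref{c:basic}(4), the finitely many graphs $\G_{F,<}$, for $F\in\cF$ and $<$ a linear order, belong to $\cC(\cF)$. Suppose that none of them has a continuous homomorphism to an analytic graph $G$. By Theorem \ref{t:game} and Lemma \ref{l:quotient}, $G$ has a Borel homomorphism to a countable $F$-free graph for each $F\in\cF$. The product of these graphs is countable and $\cF$-free, so $G\notin\cC(\cF)$. This gives the finite basis.

If (2) holds, then Theorem \ref{t:game} and Lemmas \ref{l:quotient} and \ref{l:cycle} show that $\G_F\le_c G$ for all $G\in\cC(\cF)$, where a cycle is ordered as in Lemma \ref{l:cycle}.

If (1) holds, then some $\G_{F,<}$ with $F\in\cF$ has a Borel homomorphism to the basis element, and hence to every graph in $\cC(\cF)$. In particular, no $F'\in\cF$ omits $(F,<)$, so $F\to F'$ by Claim \ref{c:omit}(2). Thus $\cF$-free means $F$-free. Moreover, $\G_{F,<}\le_B\G_{F,<'}$ for every $<'$, and Lemmas \ref{l:rigid} and \ref{l:brooks} give (2).
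\end{proof}

\section{Large gaps in arbitrary graphs}\label{s:gaps}

We recall the form of $\LL_0$ from \cite[\S2]{CMSV}. There are finite paths $P_n$, where $P_0$ is an edge and $P_{n+1}$ consists of two disjoint copies of $P_n$ in which the two copies of one endpoint are joined by a new path of odd length at least three. A vertex of $\LL_0$ is a sequence $(v_n)_{n\ge m}$ such that $v_m\in P_m$ is not a copy of a vertex of $P_{m-1}$, and each $v_{n+1}$ is a copy of $v_n$. Two sequences are adjacent if they are adjacent at every coordinate where both are defined.

Identify $P_n$ with $\{0,\dots,\ell_n\}$. The two copies of a vertex are at odd distance. So we can name the two embeddings $\iota_n^0,\iota_n^1\colon P_n\to P_{n+1}$ in such a way that $\iota^i_n(v)\equiv v+i\pmod2$.

We call $h$ the \emph{height} of a vertex $(h,z)$ of $\M$.

\begin{lemma}\label{l:M}
We have $\chi_B(\M)\ge3$ and $\M\le_c\LL_0$.
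\end{lemma}

\begin{proof}
Suppose that $c$ is a Borel $2$-coloring of $\M$. If $z,z'\in2^\N$ agree from $k$ on, then $(0,z)$ and $(0,z')$ are joined by walks of length $k$ to the same vertex of height $k$. So $\{z:c(0,z)=0\}$ is invariant under finite changes, and is therefore meager or comeager. But flipping all bits sends this set onto its complement, a contradiction.

Let $M_k$ be the finite graph on the pairs $(h,z)$ with $h\le k$ and $z\in2^{[h,k]}$, with adjacency defined as in $\M$. It is connected, and $(h,z)\mapsto z(k)$ is a $2$-coloring of it. For $x=(h,z)$ with $h\le k$, write $x\res k=(h,z\res[h,k])$. Choose $j_0<k_0<j_1<k_1<\cdots$ with $k_n-j_n\ge\ell_{n+1}$. We construct homomorphisms $\varphi_n\colon M_{k_n}\to P_n$ such that:
\begin{enumerate}
\item[(a)] $\varphi_n(h,z)\equiv z(k_n)\pmod2$.
\item[(b)] If $x\in M_{k_{n+1}}$ has height at most $j_n$, then $\varphi_{n+1}(x)$ is a copy of $\varphi_n(x\res k_n)$.
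\end{enumerate}
Put $\varphi_0(h,z)=z(k_0)$. Given $\varphi_n$, let $S$ be the set of vertices of $M_{k_{n+1}}$ of height at most $j_n$. For $x=(h,z)\in S$, define
\[\psi(x)=\iota_n^{\,i}(\varphi_n(x\res k_n)),\qquad\text{where } i\equiv z(k_n)+z(k_{n+1})\pmod 2.\]
Then $\psi(x)\equiv z(k_{n+1})\pmod 2$.

We claim that $\psi$ is $1$-Lipschitz for the metric $d$ of $M_{k_{n+1}}$. Consider a walk between $x,y\in S$. If it stays at height at most $k_n$, then $i$ is constant along it, and it projects to a walk in $M_{k_n}$. Otherwise its length exceeds $k_n-j_n\ge\ell_{n+1}$. In both cases its length is at least $|\psi(x)-\psi(y)|$.

As in McShane's extension theorem, the formula
\[\psi'(x)=\min_{y\in S}\bigl(\psi(y)+d(x,y)\bigr)\]
defines a $1$-Lipschitz extension of $\psi$. It satisfies $\psi'(h,z)\equiv z(k_{n+1})\pmod 2$, so its values at adjacent vertices differ by exactly one. To obtain $\varphi_{n+1}$, replace each value above $\ell_{n+1}$ by whichever of $\ell_{n+1}-1$ and $\ell_{n+1}$ has the same parity.

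If $x\in\M$ has height $h$, then by (b), the sequence $(\varphi_n(x\res k_n))_{j_n\ge h}$ is a tail of a unique vertex $\varphi(x)$ of $\LL_0$. The map $\varphi$ is continuous. If $x\sim y$, then $\varphi(x)$ and $\varphi(y)$ are adjacent at all large coordinates. No edge joins the two copies of $P_n$ in $P_{n+1}$, so they are adjacent wherever both are defined.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gaps}]
Lemma \ref{l:M} and the $\LL_0$ dichotomy give the last assertion, and with it the equivalence of (1) and (3).

Suppose that (3) holds. Let $A_k$ be the set of points sent to height at most $k$. Then $N_n(A_k)\subseteq A_{k+n}$, and the coordinate $z(k+n)$ gives a Borel $2$-coloring of $L\res A_{k+n}$. So (2) holds.

Suppose that (2) holds, and let $A$ be one of the sets in the cover. It suffices to find a Borel union of components $B\supseteq A$ with $L\res B\le_B\M$, since countably many such homomorphisms can be patched together. Fix Borel maps $c_n\colon X\to2$ such that $c_n$ colors $L\res N_n(A)$. Let $Z_k$ be the analytic set of all $x$ such that, for some $n\ge k$, the map $c_n$ fails to color $L\res N_{n-k}(\{x\})$. Then
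\[A\cap Z_0=\emptyset\qquad\text{and}\qquad N_1(Z_{k+1})\subseteq Z_k.\]
Starting with $B_0=A$, we can therefore use Lusin separation to choose Borel sets $B_{k+1}\supseteq N_1(B_k)$ disjoint from $Z_{k+1}$.

The set $B=\bigcup_kB_k$ is a union of components. For $x\in B$, let $h(x)$ be the least $k$ with $x\in B_k$. If $x\sim y$, then $|h(x)-h(y)|\le1$. Moreover, since $x\notin Z_{h(x)}$, we have $c_{n+1}(x)\ne c_{n+1}(y)$ for all $n\ge h(x)$. Hence
\[x\mapsto\bigl(h(x),(c_{n+1}(x))_{n\ge h(x)}\bigr)\]
is a Borel homomorphism from $L\res B$ to $\M$.
\end{proof}

\section{Open problems}\label{s:problems}

Theorem \ref{t:gaps} answers \cite[Problem 6.1]{CMSV} completely. Our answer to \cite[Problem 6.3]{CMSV} is partial. It is complete for countable targets defined by finitely many forbidden graphs, but we do not characterize all Borel graphs that occur on the right side of a dual pair. The first remaining case is that of infinitely many forbidden graphs.

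\begin{problem}
Suppose that $\cF$ is a set of finite graphs, $\cC(\cF)$ has a one-element basis, and $\cF$-freeness cannot be expressed by finitely many forbidden graphs. Must the $\cF$-free graphs be exactly the bipartite ones?
\end{problem}

We also do not know whether there are dual pairs beyond that of $\G_0$.

\begin{problem}
Is there a dual pair $(L,H)$ in which $\chi_B(H)$ is uncountable?
\end{problem}

Finally, Theorem \ref{t:gaps} suggests looking for the next step above $\LL_0$.

\begin{problem}
Is there a Borel graph $L$ such that $(L,\LL_0)$ is a dual pair?
\end{problem}

\end{document}
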